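\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pt}[1]{\langle #1\rangle}

\title{Non-trivial tight sets of the hyperbolic quadrics $\Q^+(2r-1,q)$ of odd rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Non-trivial tight sets of $\Q^+(2r-1,q)$ are constructed for every odd rank $r\ge 7$ and every prime power $q$. No example was known when $r\ge 5$ is prime. It is also shown that every parameter occurs when $r$ is a power of $2$. The method is to glue tight sets of smaller quadrics along a vector space partition.
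\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Throughout, $q$ is a prime power and $r\ge 2$ is an integer. A non-singular quadratic form of Witt index $r$ on a $2r$-dimensional vector space over $\F_q$ defines the hyperbolic quadric $\Q^+(2r-1,q)$ of {\it rank} $r$. Its {\it points} are the singular subspaces of dimension $1$, and its {\it generators} are the totally singular subspaces of dimension $r$. All dimensions are vector space dimensions, and a subspace is identified with its set of points. The generators fall into two families. If $r$ is odd, then any two generators of the same family meet, so no three generators are pairwise disjoint.

A tight set is a point set that contains as many collinear pairs as its size allows. The notion is due to Payne \cite{Payne} for generalized quadrangles and to Drudge \cite{Drudge} for polar spaces of higher rank. It was placed alongside $m$-ovoids in \cite{BKLP07}. Each tight set of $\Q^+(2r-1,q)$ has an integer {\it parameter} $x$ with $0\le x\le q^{r-1}+1$, and the basic problem is to decide which parameters occur. Under the Klein correspondence, the tight sets of $\Q^+(5,q)$ are the Cameron--Liebler line classes of $\PG(3,q)$, introduced in \cite{CL}.

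Some tight sets come for free. A generator is $1$-tight, parameters add under disjoint unions, and the complement of an $x$-tight set is $(q^{r-1}+1-x)$-tight. Disjoint unions of generators and their complements are called {\it trivial}. In odd rank, a tight set with $3\le x\le q^{r-1}-2$ is therefore non-trivial. There is also field reduction \cite{Kelly07}, which turns an $x$-tight set of $\Q^+(2s-1,q^b)$ into an $x$-tight set of $\Q^+(2sb-1,q)$.

What is known beyond this depends on the parity of $r$. If $r$ is even and the quadric has a spread of generators, then every parameter occurs. Spreads exist for even $q$. For odd $q$, none is known when $r\ge 6$, or when $r=4$ and $q\equiv 1\pmod 6$ is not a prime; see \cite{HT16}. In rank $3$ there are several infinite families of non-trivial tight sets \cite{BD99,DDMR,FMRXZ,FMX,XYZa}, and Xiang, Yan and Zou \cite{XYZb} recently proved that $x>2$ implies $x>\frac{19}{100}(q+1)^2$. In higher odd rank most results are negative. Beukemann and Metsch \cite{BM} proved that a tight set with $x<q$ is trivial if $q\ge 71$. Gavrilyuk \cite{Gav}, extending \cite{GM}, found a congruence that excludes roughly half of the parameters or more. He also singled out $\Q^+(7,q)$ and $\Q^+(9,q)$ as the first quadrics in which no non-trivial tight set was known. To our knowledge, all non-trivial examples of odd rank $r\ge 5$ in the literature come from field reduction. Thus they require $r$ to be composite, and their parameters have order at least $q^{2r/3}$.

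In this paper we settle the existence question in every odd rank $r\ge 7$. For each $q$ and each odd $d$ with $3\le d<r/2$, we construct non-trivial tight sets with parameters $q^{r-d}$ and $q^{r-d}+1$ (Theorem \ref{main}). The smallest of these parameters is $q^{r/2+O(1)}$, which is optimal up to the $O(1)$ among unions of generators. The same method shows that every parameter occurs when $r$ is a power of $2$ (Theorem \ref{pow2}), and it lifts suitable Cameron--Liebler line classes to every rank $r\ge 6$ (Theorem \ref{lift}). In rank $5$ it succeeds only for $q=2$ and $q=5$, and the other values of $q$ remain open.

The tight sets are built from cones whose vertices lie in one fixed generator. The cones are arranged so that they overlap only inside this generator and cover it uniformly, and then the generator can be subtracted. Section \ref{sec_pre} collects the tools and Section \ref{sec_main} contains the construction. In Section \ref{concluding} we discuss the size and the number of the examples, and pose a problem.

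Since the intermediate objects carry weights, we use the following form of the definition; compare \cite{BDI,Gav}. Put $[k]=(q^k-1)/(q-1)$.

\begin{definition}\label{def_tight}
A real function $f$ on the points of $\Q^+(2r-1,q)$ is {\it $x$-tight} if
\begin{equation}\label{def}
\sum_{R\in P^\perp}f(R)=q^{r-1}f(P)+x\,[r-1]
\end{equation}
for every point $P$. Here $P^\perp$ is the set of points of the quadric collinear with $P$, including $P$ itself. A point set $\T$ is {\it $x$-tight} if its characteristic function $\one_\T$ is.
\end{definition}

\section{Preliminaries}\label{sec_pre}

Let $U$ be a vector space of dimension $r$ over $\F_q$, with dual space $U^*$. We write $\Q(U)$ for the hyperbolic quadric defined on $U\oplus U^*$ by the form
\[(u,\xi)\mapsto \xi(u),\]
and we identify $U^*$ with the generator $\{0\}\oplus U^*$. By Witt's theorem, any prescribed generator of $\Q^+(2r-1,q)$ can be made to play the role of $U^*$. The trace from $\F_{q^k}$ to $\F_q$ is denoted by $\Tr_{q^k/q}$.

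\subsection{Tight functions and generators}

The first lemma is well known (see \cite{BKLP07,Drudge}). We include its short proof.

\begin{lemma}\label{span}
A function $f$ is $x$-tight if and only if $f=\sum_G c_G\one_G$, where $G$ ranges over the generators and the $c_G$ are real numbers with $\sum_G c_G=x$.
\end{lemma}
\begin{proof}
By \eqref{def}, the tight functions form a real vector space on which the parameter is a linear functional. For a generator $G$, the set $P^\perp\cap G$ has $[r]=q^{r-1}+[r-1]$ points if $P\in G$ and $[r-1]$ points otherwise. So $\one_G$ is $1$-tight.

It remains to show that an $x$-tight function $f$ orthogonal to every $\one_G$ is zero. Let $a$ and $b$ be the numbers of generators through a line and through a point of the quadric, so $b\ge a>0$. Summing over the generators through a point $P$ gives
\[0=a\sum_{R\in P^\perp}f(R)+(b-a)f(P)=(aq^{r-1}+b-a)f(P)+ax\,[r-1].\]
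Hence $f$ is constant. Its sum over a generator is $0$, so $f=0$.
\end{proof}

For an alternating bilinear form $A$ on $U$, put
\[G_A=\{(u,A(u,\cdot)):u\in U\}.\]
These are exactly the generators of $\Q(U)$ disjoint from $U^*$, because a complement of $U^*$ is the graph of a linear map $U\to U^*$. Moreover, $G_A$ and $G_B$ are disjoint if and only if $A-B$ is non-degenerate. This yields the standard partial spread below.

\begin{lemma}\label{partial}
Let $\dim U=2k$ and let $x$ be an integer with $0\le x\le q^k$. Then $\Q(U)$ has an $x$-tight set which is disjoint from $U^*$ and is a union of generators.
\end{lemma}
\begin{proof}
Identify $U$ with $\F_{q^k}^2$. For $a\in\F_{q^k}$ put $A_a(u,v)=\Tr_{q^k/q}\big(a(u_1v_2-u_2v_1)\big)$. If $a\ne b$, then $A_a-A_b=A_{a-b}$ is non-degenerate. So the $q^k$ generators $G_{A_a}$ are pairwise disjoint, and we take $x$ of them.
\end{proof}

We also need one case of field reduction \cite{Kelly07}. Suppose that $U$ is an $\F_{q^2}$-space of dimension $s\ge2$, and let $\Q'$ be the quadric $\Q(U)$ formed over $\F_{q^2}$. Every $\F_q$-linear functional $\xi$ on $U$ equals $\Tr_{q^2/q}\circ\xi'$ for a unique $\F_{q^2}$-linear functional $\xi'$. This identifies the two ambient spaces.

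\begin{lemma}\label{reduction}
Let $\T'$ be an $x$-tight set of $\Q'$. Then the $\F_q$-points contained in the points of $\T'$ form an $x$-tight set of $\Q(U)=\Q^+(4s-1,q)$.
\end{lemma}
\begin{proof}
For a function $f'$ on $\Q'$, let $f(P)$ be the value of $f'$ on the $\F_{q^2}$-span of $P$ if this span lies on $\Q'$, and let $f(P)=0$ otherwise. The map $f'\mapsto f$ is linear. It sends the characteristic function of a generator of $\Q'$ to that of a generator of $\Q(U)$. Now apply Lemma \ref{span}.
\end{proof}

\subsection{Vector space partitions}

A {\it partition} of $U$ is a set of non-zero subspaces, called its {\it parts}, such that each non-zero vector lies in exactly one of them. Replacing a part by a partition of that part gives another partition of $U$. The next construction goes back to Beutelspacher \cite{Beu} and Bu \cite{Bu}.

\begin{lemma}\label{partition}
Let $m\ge d\ge 1$. A vector space of dimension $m+d$ has a partition into one part of dimension $m$ and $q^m$ parts of dimension $d$.
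\end{lemma}
\begin{proof}
Write the space as $\F_{q^m}\times Y$, where $Y$ is a $d$-dimensional subspace of $\F_{q^m}$. Take the parts $\F_{q^m}\times\{0\}$ and $\{(ay,y):y\in Y\}$ for $a\in\F_{q^m}$.
\end{proof}

\begin{lemma}\label{even}
Let $d$ be odd and let $e>d$ be even. A vector space of dimension $e$ has a partition in which every part has even dimension between $d+1$ and $2d$.
\end{lemma}
\begin{proof}
If $e\le 2d$, take a single part. Otherwise $e\ge 2d+2$, so $m=e-(d+1)$ is even and at least $d+1$. Lemma \ref{partition} gives one part of dimension $m$ and further parts of dimension $d+1$. Refine the first part by induction on $e$.
\end{proof}

\begin{lemma}\label{count}
Let $\{W_1,\dots,W_t\}$ be a partition of $U$, and put $d_i=\dim W_i$. Then for every non-zero $\xi\in U^*$,
\[\sum_{i=1}^t q^{d_i}=q^r+t-1\qquad\text{and}\qquad \sum_{i\,:\,\xi|_{W_i}=0}q^{d_i}=t-1 .\]
\end{lemma}
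\begin{proof}
Counting the non-zero vectors gives the first equality. Counting the vectors $u$ with $\xi(u)\ne0$ gives
\[\sum_{i\,:\,\xi|_{W_i}\ne0}(q-1)q^{d_i-1}=(q-1)q^{r-1}.\]
So the parts on which $\xi$ does not vanish contribute exactly $q^r$ to the first sum, and the second equality follows.
\end{proof}

\section{The construction}\label{sec_main}

Let $W$ be a subspace of $U$ with $\dim W\ge 2$. If $\pt{(u,\xi)}$ is a point of $\Q(U)$ and $u\in W$, then $(u,\xi|_W)$ is either zero or spans a point of $\Q(W)$. For an $x$-tight function $f$ on $\Q(W)$, define its {\it cone} $\widehat f$ on $\Q(U)$ by
\[
\widehat f\big(\pt{(u,\xi)}\big)=
\begin{cases}
0,&\text{if } u\notin W,\\
f\big(\pt{(u,\xi|_W)}\big),&\text{if } u\in W \text{ and } (u,\xi|_W)\ne(0,0),\\
x,&\text{if } u=0\text{ and }\xi|_W=0.
\end{cases}
\]

\begin{lemma}\label{cone}
The function $\widehat f$ is $x$-tight on $\Q(U)$.
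\end{lemma}
\begin{proof}
Since $x$ depends linearly on $f$, so does $\widehat f$. By Lemma \ref{span} we may assume that $f=\one_G$ for a generator $G$ of $\Q(W)$. Then $x=1$, and $\widehat f$ is the characteristic function of
\[\widehat G=\{(u,\xi):u\in W,\ (u,\xi|_W)\in G\}.\]
This subspace is totally singular and has dimension $\dim W+(r-\dim W)=r$, so it is a generator.
\end{proof}

The cone over a tight set is not in general a set, because its vertex has weight $x$. The following proposition removes all these weights at once.

\begin{proposition}\label{glue}
Let $\{W_1,\dots,W_t\}$ be a partition of $U$ with $d_i=\dim W_i\ge2$ for all $i$. Let $\rho$ be a rational number and let $\varepsilon\in\{0,1\}$. For each $i$, let $\T_i$ be an $x_i$-tight set of $\Q(W_i)$. Assume that
\begin{enumerate}
\item $x_1=\rho q^{d_1}+\varepsilon$, and $x_i=\rho q^{d_i}$ for $i\ge 2$;
\item $\T_i$ is disjoint from $W_i^*$ for $i\ge2$.
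\end{enumerate}
Then $\Q(U)$ has a $(\rho q^r+\varepsilon)$-tight set $\T$ such that, for every point $\pt{(u,\xi)}$ of $\Q(U)$ with $0\ne u\in W_i$,
\begin{equation}\label{member}
\pt{(u,\xi)}\in\T\iff \pt{(u,\xi|_{W_i})}\in\T_i .
\end{equation}
If in addition $\varepsilon=0$ and $\T_1$ is disjoint from $W_1^*$, then $\T$ is disjoint from $U^*$.
\end{proposition}
\begin{proof}
Let $f_i$ be the cone of $\one_{\T_i}$, and put
\[f=\sum_{i=1}^t f_i-\rho(t-1)\one_{U^*}.\]
By Lemmas \ref{cone} and \ref{count}, the function $f$ is tight with parameter
\[\rho(q^r+t-1)+\varepsilon-\rho(t-1)=\rho q^r+\varepsilon.\]
We show that $f$ takes only the values $0$ and $1$. Its support is then the required set $\T$. Let $P=\pt{(u,\xi)}$ be a point of $\Q(U)$.

{\it Case 1: $u\ne 0$.} Then $P\notin U^*$, and $u$ lies in exactly one part $W_i$. Hence $f(P)=f_i(P)=\one_{\T_i}\big(\pt{(u,\xi|_{W_i})}\big)$. This also proves \eqref{member}.

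{\it Case 2: $u=0$.} Then $\xi\ne0$. If $\xi|_{W_i}=0$, then $f_i(P)=x_i$. By Lemma \ref{count}, these terms add up to $\rho(t-1)+\varepsilon$ if $\xi|_{W_1}=0$, and to $\rho(t-1)$ otherwise. If $\xi|_{W_i}\ne0$, then $f_i(P)$ is the value of $\one_{\T_i}$ at a point of $W_i^*$, which is $0$ for $i\ge2$. Therefore
\[
f(P)=\begin{cases}
\varepsilon,&\text{if }\xi|_{W_1}=0,\\
\one_{\T_1}\big(\pt{(0,\xi|_{W_1})}\big),&\text{if }\xi|_{W_1}\ne0.
\end{cases}
\]
So $f(P)\in\{0,1\}$, and the last assertion follows as well.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $q$ be a prime power, let $r\ge 7$ be odd, and let $d$ be odd with $3\le d<r/2$. Then $\Q^+(2r-1,q)$ has a $q^{r-d}$-tight set that contains no generator, and a $(q^{r-d}+1)$-tight set that is a union of generators. Both are non-trivial.
\end{theorem}
\begin{proof}
Put $e=r-d$. Then $e$ is even and $e>d$. By Lemma \ref{partition}, the space $U$ has a partition into $q^e$ parts of dimension $d$ and one part of dimension $e$. Refine the last part by Lemma \ref{even}.

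For each part $W$ of dimension $d$, choose any alternating form $A_W$ on $W$, and take the $1$-tight set $G_{A_W}$ of $\Q(W)$. Every other part $W$ has dimension $2k$ with $d<2k\le 2d$. Then $q^{2k-d}$ is an integer and $q^{2k-d}\le q^k$. So Lemma \ref{partial} provides a $q^{2k-d}$-tight set of $\Q(W)$ that is a union of generators disjoint from $W^*$; we fix one such set.

Proposition \ref{glue}, with $\rho=q^{-d}$ and $\varepsilon=0$, now gives a $q^e$-tight set $\T$ disjoint from $U^*$. Hence $\T\cup U^*$ is $(q^e+1)$-tight. By \eqref{member}, it is the union of $U^*$ and the generators $\widehat G$, where $G$ ranges over the generators chosen in the various $\Q(W)$. Since $4\le e\le r-3$, both parameters lie between $3$ and $q^{r-1}-2$. So both sets are non-trivial.

It remains to choose the forms $A_W$ so that $\T$ contains no generator. A generator contained in $\T$ is disjoint from $U^*$, so it equals $G_A$ for some alternating form $A$ on $U$. By \eqref{member}, the restriction of $A$ to each part $W$ of dimension $d$ is then $A_W$. Thus at most $q^{\binom r2}$ of the $q^{\binom d2q^e}$ choices of the family $(A_W)$ give a set containing a generator. For $r\ge7$ we have
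\[\binom d2q^e\ge 3\cdot 2^{(r+1)/2}>\binom r2,\]
so a suitable choice exists.
\end{proof}

\begin{remark}\label{special}
Suppose that $d$ divides $r$. Take a Desarguesian spread of $d$-spaces as the partition, and take all $A_W=0$. Then $\T\cup U^*$ is the field reduction of the whole quadric $\Q^+(2r/d-1,q^d)$. Proposition \ref{glue} dispenses with the extension field, so $d$ need not divide $r$ and the pieces can be chosen independently.
\end{remark}

In even rank the construction can take the place of a spread.

\begin{theorem}\label{pow2}
Let $r\ge2$ be a power of $2$ and let $q$ be a prime power. Then $\Q^+(2r-1,q)$ has an $x$-tight set for every integer $x$ with $0\le x\le q^{r-1}+1$. If $x\le q^{r-1}$, this set can be chosen disjoint from a given generator.
\end{theorem}
\begin{proof}
The whole quadric is $(q^{r-1}+1)$-tight, so let $x\le q^{r-1}$. We find an $x$-tight set of $\Q(U)$ disjoint from $U^*$, by induction on $r$ and for all $q$ simultaneously. The case $r=2$ is Lemma \ref{partial}.

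Let $r=2s\ge4$, and regard $U$ as an $s$-dimensional space over $\F_{q^2}$. Write
\[x=cq^{r-2}+y,\qquad 0\le c\le q-1,\quad 0\le y\le q^{r-2}=(q^2)^{s-1}.\]
By the induction hypothesis over $\F_{q^2}$ and Lemma \ref{reduction}, there is a $y$-tight set $\mathcal S$ of $\Q(U)$ all of whose points $\pt{(u,\xi)}$ satisfy $u\ne0$ and $\xi'(u)=0$.

The subspaces $W=\F_{q^2}u$ form a partition of $U$ into parts of dimension $2$ over $\F_q$. On each part $W$ there are $q-1$ non-zero alternating forms $A$, and the corresponding generators $G_A$ of $\Q(W)$ are pairwise disjoint. Take $c$ of them for each $W$. Proposition \ref{glue}, with $\rho=c/q^2$ and $\varepsilon=0$, gives a $cq^{r-2}$-tight set $\T$ disjoint from $U^*$.

Let $\pt{(u,\xi)}\in\T$ and put $W=\F_{q^2}u$. By \eqref{member} we have $\xi|_W=A(u,\cdot)\ne0$, and hence $\xi'(u)\ne0$. So $\mathcal S$ and $\T$ are disjoint. Their union is $x$-tight and disjoint from $U^*$.
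\end{proof}

\begin{theorem}\label{lift}
Suppose that $\Q^+(5,q)$ has an $x_0$-tight set disjoint from a generator. Then $\Q^+(2r-1,q)$ has an $x_0q^{r-3}$-tight set for every $r\ge6$.
\end{theorem}
\begin{proof}
The space $U$ has a partition into parts of dimensions $3$ and $4$. For $r=6,7,8$ this is Lemma \ref{partition} with $(m,d)=(3,3),(4,3),(4,4)$. For $r\ge9$, apply that lemma with $(m,d)=(r-3,3)$ and use induction.

On each part $W$ of dimension $3$, use a copy of the given set that is disjoint from $W^*$. Since $x_0\le q^2$, Theorem \ref{pow2} provides an $x_0q$-tight set disjoint from $W^*$ on each part $W$ of dimension $4$. Now apply Proposition \ref{glue} with $\rho=x_0/q^3$ and $\varepsilon=0$.
\end{proof}

The tight sets of $\Q^+(5,q)$ constructed in \cite{DDMR,FMX} have $x_0=(q^2-1)/2$, where $q\equiv5$ or $9\pmod{12}$. Those of \cite{FMRXZ} have $x_0=(q+1)^2/3$, where $2<q\equiv2\pmod3$. In both cases they avoid two disjoint generators by construction. For these values of $q$, every rank $r\ge6$ therefore has tight sets with parameter $q^{r-3}(q^2-1)/2$ and $q^{r-3}(q+1)^2/3$, respectively.

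\section{Concluding remarks}\label{concluding}

\subsection{The size of the examples}

Take $d$ as large as possible in Theorem \ref{main}. The resulting parameter $q^{r-d}$ is $q^{(r+1)/2}$ if $r\equiv3\pmod4$, and $q^{(r+3)/2}$ if $r\equiv1\pmod4$. In particular, the ratio $x/q^{r-1}$ of a non-trivial tight set can tend to $0$ with $q$ in every odd rank $r\ge7$. By \cite{XYZb} this cannot happen in rank $3$.

For unions of generators the exponent is close to optimal. We use the following identity of Gavrilyuk \cite[Section 2]{Gav}. If $\T$ is an $x$-tight set and $P$ is a point of the quadric outside $\T$, then
\[\sum_{\ell}|\ell\cap\T|^2=x\big([r-1]-1+x\big),\]
where $\ell$ ranges over the lines of the quadric through $P$. By \eqref{def} we also have $\sum_\ell|\ell\cap\T|=x\,[r-1]$. Subtracting gives
\begin{equation}\label{pairs}
\sum_{\ell}|\ell\cap\T|\,\big(|\ell\cap\T|-1\big)=x(x-1).
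\end{equation}

\begin{proposition}\label{lower}
Let $r\ge7$ be odd, and let $\mu$ be the least parameter of a non-trivial tight set of $\Q^+(2r-1,q)$ that is a union of generators. Then
\[q^{(r-1)/2}\sqrt{q-1}<\mu\le q^{2\lceil (r+1)/4\rceil}+1 .\]
\end{proposition}
\begin{proof}
The upper bound comes from Theorem \ref{main}. For the lower bound, let $\T$ be such a set with parameter $\mu$. It is not a disjoint union of generators, so it contains two distinct generators $G_1,G_2$ with a common point $P$. The set $\T\setminus G_1$ is $(\mu-1)$-tight and does not contain $P$. At least $[r-1]-[r-2]=q^{r-2}$ lines of $G_2$ through $P$ are not contained in $G_1$, and each of them has $q$ points in $\T\setminus G_1$. Hence \eqref{pairs} gives $(\mu-1)(\mu-2)\ge q^{r-1}(q-1)$.
\end{proof}

\subsection{The isomorphism issue}

If $r$ is prime, no field reduction is available, so the sets of Theorem \ref{main} do not arise in that way. They are also very numerous. By \eqref{member}, different families $(A_W)$ give different sets, and the collineation group of $\PG(2r-1,q)$ has order at most $q^{4r^2+1}$. Hence, for $r$ and $d$ as in Theorem \ref{main}, the number of pairwise inequivalent $q^{r-d}$-tight sets is at least
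\[q^{\binom d2q^{r-d}-4r^2-1}.\]

The counting argument of Theorem \ref{main} also applies to $\Q^+(7,q)$, the first of the two quadrics mentioned in \cite{Gav}. Partition $U$ into $q^2+1$ parts $W$ of dimension $2$, and choose one generator $G_{A_W}$ for each. Proposition \ref{glue} with $\rho=q^{-2}$ gives $q^{q^2+1}$ different $q^2$-tight sets, and at most $q^6$ of them contain a generator. So for $q\ge3$ the quadric $\Q^+(7,q)$ has a $q^2$-tight set that contains no generator.

\subsection{Tight sets in $\Q^+(9,q)$}

In rank $5$ the construction needs a Cameron--Liebler line class with a special parameter.

\begin{proposition}\label{five}
Suppose that $\Q^+(5,q)$ has a $(cq+\varepsilon)$-tight set, where $1\le c\le q-1$ and $\varepsilon\in\{0,1\}$. Then $\Q^+(9,q)$ has a non-trivial $(cq^3+\varepsilon)$-tight set.
\end{proposition}
\begin{proof}
By Lemma \ref{partition}, there is a partition of $U$ into one part $W_1$ of dimension $3$ and $q^3$ parts of dimension $2$. Use the given set on $W_1$, and a $c$-tight set from Lemma \ref{partial} on each of the other parts. Apply Proposition \ref{glue} with $\rho=c/q^2$. The resulting parameter lies between $3$ and $q^4-2$.
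\end{proof}

For $q=2$, two disjoint planes of $\Q^+(5,2)$ satisfy the hypothesis, so $\Q^+(9,2)$ has an $8$-tight set. For $q=5$, the line class with parameter $10$ of Gavrilyuk and Metsch \cite{GM} gives a $250$-tight set of $\Q^+(9,5)$. We know of no line class that satisfies the hypothesis for any other $q$. Thus $5$ is the only odd rank in which the existence question remains open beyond rank $3$.

\begin{problem}
Does $\Q^+(9,q)$ have a non-trivial tight set for every prime power $q$?
\end{problem}

\end{document}
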